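\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[textwidth=16cm, textheight=24cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage[pdfborder={0 0 0}]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\tr}{tr}
\newcommand{\kk}{\Bbbk}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
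\newcommand{\BB}{Bia{\l}ynicki-Birula}

\begin{document}

\title{Elementary components and negative tangents:\\
a direct proof and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Jelisiejew relates elementary components of the Hilbert scheme of
points to the triviality of negative tangents. We give a short direct argument,
which uses neither the \BB{} decomposition nor obstruction theories. One of the
two implications needs a hypothesis which is automatic for homogeneous ideals
and is used in the original proof, but is missing from the statement. Without
it the implication is false: we exhibit a smoothable scheme of degree $2048$
with trivial negative tangents. We prove the other implication in full and
extend it to all characteristics.
\end{abstract}
{\small \textbf{MSC classes:} 14C05, 13D10}

\section{Introduction}

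Let $\HH=\Hilb_{\mathrm{pt}}(\mathbb{A}^n)$ be the Hilbert scheme of points
over a field $\kk$. Its irreducible components are assembled from the
\emph{elementary} ones, whose members are supported at one point~\cite{Iar73}.
Iarrobino and Emsalem~\cite{IE78} found the first nontrivial elementary
components by computing a tangent space degree by degree. Jelisiejew~\cite{Jel19}
turned this into a criterion which can be applied without knowing the component
in advance. The criterion underlies much later work, for
instance~\cite{Jel20,SS23,GGGL}.

Let $R\subset\mathbb{A}^n$ be a finite subscheme supported at the origin, with
ideal $I$ and coordinate ring $A$. A tangent vector $\varphi\in\Hom(I,A)$ to
$\HH$ at $[R]$ is \emph{non-negative} if it does not lower the order of
vanishing at the origin. The scheme $R$ has \emph{trivial negative tangents} if
each tangent vector is the sum of a non-negative one and an infinitesimal
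translation. There is also a group $\Ext^1(I,A)_{\geq0}$, recalled in
Section~\ref{sec:prelims}, and we consider the condition
\begin{equation}\tag{$*$}\label{eq:star}
  \text{the natural map }\Ext^1(I,A)_{\geq0}\to\Ext^1(I,A)\text{ is injective.}
\end{equation}
Our aim is to give an elementary proof of the following.

\begin{theorem}[Theorems~\ref{thm:elementary} and~\ref{thm:general}]\label{thm:main}
Let $\kk$ be any field.
\begin{enumerate}[(1)]
\item\label{it:one} Assume that $R$ has trivial negative tangents, and that $I$
is homogeneous or, more generally, satisfies~\eqref{eq:star}. Then all
components of $\HH$ through $[R]$ are elementary. In particular $R$ is not
cleavable, and it is not smoothable if $\deg R>1$.
\item\label{it:two} The general member of a generically reduced elementary
component of $\HH$, once translated to the origin, has trivial negative
tangents.
\end{enumerate}
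\end{theorem}

This differs from~\cite[Theorem~1.2]{Jel19} in two ways. First,
part~\ref{it:two} is proved there in characteristic zero, and is expected in
general. Second, part~\ref{it:one} is stated there without~\eqref{eq:star}.
Condition~\eqref{eq:star} is the injectivity of the map of obstruction spaces
in the proof of~\cite[Theorem~4.5]{Jel19}, where it is taken to hold for all
$R$. That map is a localization map, however, and it may have a kernel. We do
not prove the unrestricted statement, because it is false.

\begin{theorem}[Propositions~\ref{prop:smoothable} and~\ref{prop:tnt}]\label{thm:example}
Let $\operatorname{char}\kk\neq2,3$. Take sixteen variables $x$ and $z_{r,i}$
of degree one, where $r\in\mathbb{Z}/5$ and $i\in\{1,2,3\}$. Let
$R\subset\mathbb{A}^{16}$ be defined by $x^2$ and all the polynomials
\[
  F_{r,ij}=z_{r,i}z_{r,j}-\delta_{ij}\,x\,z_{r+1,i}\,z_{r,i}
  -x\,z_{r+2,1}(z_{r,1}+z_{r,2}+z_{r,3}).
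\]
Then $R$ is a scheme of degree $2048$ supported at the origin. It has trivial
negative tangents, and it is smoothable.
\end{theorem}

The example is verified by hand. It does not affect applications of the
criterion to homogeneous ideals, such as~\cite[Theorem~1.4]{Jel19}
and~\cite{Jel20}.

Let us compare the methods. The argument of~\cite{Jel19} defines a \BB{}
functor $\HH^+$, represents it inside a multigraded Hilbert scheme, constructs
an obstruction theory for it, and then studies a map
$\HH^+\times\mathbb{A}^n\to\HH$. The later treatments known to us stay in this
framework: see~\cite[Proposition~1.6]{JS19} for fixed points of group actions,
\cite{GGGL} for nested Hilbert schemes, and~\cite{Osz26} for abstract
deformation functors. We use no auxiliary moduli space. For part~\ref{it:one}
we write a deformation of $R$ in a monomial basis and move it to the origin,
one order at a time, by Taylor's formula. For part~\ref{it:two} we center the
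universal family at its barycenter and apply generic freeness. One further
argument is needed only when the characteristic divides the degree.

Several ingredients have precedents. The use of weights in deformation theory
goes back to Pinkham~\cite{Pin74}. Our induction is an explicit counterpart of
the standard smoothness criterion~\cite[Lemma~6.1]{FM98}, on which the proof
in~\cite{Jel19} rests. The link between $\HH^+$ and families with constant local
Hilbert function, which suggests our proof of part~\ref{it:two}, is noted but
not used at the end of~\cite[\S3]{Jel19}, where its infinitesimal form is
attributed to Kleppe.

Section~\ref{sec:prelims} contains the definitions and one lemma.
Sections~\ref{sec:translating} and~\ref{sec:general} prove the two parts of
Theorem~\ref{thm:main}. Section~\ref{sec:example}, which is independent of
them, proves Theorem~\ref{thm:example}.

\section{Preliminaries}\label{sec:prelims}

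Let $S=\kk[x_1,\ldots,x_n]$, graded by arbitrary positive integers $\deg x_i$.
A component of $\HH$ is \emph{elementary} if each geometric fiber of the
universal family over it has a single point. The number of points can only drop
under specialization, so it suffices to test the generic fiber. A finite
subscheme is \emph{cleavable} if it lies on a non-elementary component.

Fix a finite subscheme $R$ supported at the origin, with ideal $I$, and put
$A=S/I$. For $j\in\mathbb{Z}$ let $I_{\geq j}=I\cap S_{\geq j}$ and let
$A_{\geq j}$ be the image of $S_{\geq j}$. We call a $\kk$-linear map
$\psi\colon I\to A$
\begin{itemize}
\item \emph{non-negative} if $\psi(I_{\geq j})\subset A_{\geq j}$ for all $j$;
\item an \emph{almost homomorphism} if $\psi(gf)-g\psi(f)\in A_{\geq j+l}$
whenever $f\in I_{\geq j}$ and $g\in S_{\geq l}$.
\end{itemize}
A tangent vector $\varphi\in\Hom_S(I,A)$ corresponds to the deformation over
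$\kk[\varepsilon]$, $\varepsilon^2=0$, in which $f=\varepsilon\varphi(f)$ for
all $f\in I$. The partial derivatives give tangent vectors
$\partial_i\colon I\to A$. Thus $R$ has \emph{trivial negative tangents} if each
$\varphi\in\Hom_S(I,A)$ differs from a $\kk$-linear combination of the
$\partial_i$ by a non-negative map. This is the definition of~\cite{Jel19}.

This paragraph is needed only for non-homogeneous ideals. A filtered $S$-module
$M$ has a Rees module $M^h=\bigoplus_{j\in\mathbb{Z}}M_{\geq j}$. It is a graded
module over $S^h\simeq S[t^{-1}]$, where $t^{-1}$ acts by the inclusions
$M_{\geq j}\subset M_{\geq j-1}$. As in~\cite[\S2]{Jel19}, put
\[
  \Ext^1(I,A)_{\geq0}:=\Ext^1_{S^h}(I^h,A^h)_0 .
\]
The map in~\eqref{eq:star} sets $t=1$ in an extension. For homogeneous $I$ it
is the inclusion of the graded pieces of non-negative degree,
so~\eqref{eq:star} holds.

\begin{lemma}\label{lem:almost}
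Assume that $I$ is homogeneous or satisfies~\eqref{eq:star}. Then each almost
homomorphism $\psi$ differs from some $\varphi\in\Hom_S(I,A)$ by a non-negative
map.
\end{lemma}

\begin{proof}
Let $I$ be homogeneous. For a form $f\in I_j$ let $\varphi(f)$ be the part of
$\psi(f)$ in degrees less than $j$. Then $\psi-\varphi$ is non-negative. For
$g\in S_l$, the element $\varphi(gf)-g\varphi(f)$ is the part of
$\psi(gf)-g\psi(f)$ in degrees less than $j+l$, so it is zero.

Now assume~\eqref{eq:star}. Filter $M=A\oplus I$ by
\[
  M_{\geq j}=\{(a,f)\mid f\in I_{\geq j},\ a-\psi(f)\in A_{\geq j}\}.
\]
As $\psi$ is an almost homomorphism, $S_{\geq l}M_{\geq j}\subset M_{\geq j+l}$.
The graded extension $0\to A^h\to M^h\to I^h\to0$ splits on setting $t=1$, so
it splits by~\eqref{eq:star}. This gives an $S$-linear section
$f\mapsto(\varphi(f),f)$ which sends $I_{\geq j}$ into $M_{\geq j}$. In other
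words, $\varphi-\psi$ is non-negative.
\end{proof}

\section{Translating a deformation to the origin}\label{sec:translating}

In this section $R$ has trivial negative tangents, and $I$ is homogeneous or
satisfies~\eqref{eq:star}. By Lemma~\ref{lem:almost}, each almost homomorphism
is then a linear combination of the $\partial_i$ plus a non-negative map. We use
nothing else about $R$.

\begin{proposition}\label{prop:translate}
Let $(B,\nn)$ be a complete Noetherian local $\kk$-algebra with residue field
$\kk$. Let $\cA$ be a quotient of $S\otimes_\kk B$ which is finite and free
over $B$, with $\cA/\nn\cA=A$. Then there are $v_1,\ldots,v_n\in\nn$ such that
all $x_i-v_i$ are nilpotent in $\cA$.
\end{proposition}

\begin{proof}
For each $j$ choose monomials of degree $j$ which form a basis of
$A_{\geq j}/A_{\geq j+1}$. Together they form a basis $\cE$ of $A$. Consider a
tuple $\xi=(x_1-v_1,\ldots,x_n-v_n)$ in $\cA$ with all $v_i\in\nn$. The elements
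$e(\xi)$, $e\in\cE$, form a $B$-basis of $\cA$, so for $f\in S$ we may write
\[
  f(\xi)=\sum_{e\in\cE}c_e(f)\,e(\xi),\qquad c_e(f)\in B.
\]
The residues $\bar c_e(f)\in\kk$ are the coordinates of the image of $f$ in $A$.
In particular $c_e(I)\subset\nn$. Call $\xi$ \emph{$m$-good} if, for all $j$,
\begin{equation}\label{eq:good}
  c_e(f)\in\nn^m\quad\text{whenever } f\in I_{\geq j}\text{ and }\deg e<j .
\end{equation}
In that case~\eqref{eq:good} holds for all $f\in S_{\geq j}$, because
$S_{\geq j}$ is spanned by $I_{\geq j}$ and the members of $\cE$ of degree at
least $j$. Every $\xi$ is $1$-good. We show that if $\xi$ is $m$-good, then
$\xi-u$ is $(m+1)$-good for suitable $u_1,\ldots,u_n\in\nn^m$.

Let $f\in I_{\geq j}$, $g\in S_{\geq l}$, and let $e'\in\cE$ have degree less
than $j+l$. Then
\begin{equation}\label{eq:key}
  c_{e'}(gf)=\sum_e c_e(f)\,c_{e'}(ge)\equiv\sum_e c_e(f)\,\bar c_{e'}(ge)
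  \pmod{\nn^{m+1}} .
\end{equation}
Indeed, both $c_e(f)$ and $c_{e'}(ge)-\bar c_{e'}(ge)$ lie in $\nn$. The first
lies in $\nn^m$ if $\deg e<j$, and the second does if $\deg e\geq j$.
Congruence~\eqref{eq:key} says that, for each $\kk$-linear form $\lambda$ on
$B/\nn^{m+1}$, the map
\[
  \psi_\lambda\colon I\to A,\qquad \psi_\lambda(f)=\sum_e\lambda(c_e(f))\,e,
\]
is an almost homomorphism.

Choose elements $b_a\in\nn^m$ which form a basis of $\nn^m/\nn^{m+1}$, and
forms $\lambda_a$ with $\lambda_a(b_{a'})=\delta_{aa'}$. Choose
$\gamma_{ai}\in\kk$ so that $\psi_{\lambda_a}-\sum_i\gamma_{ai}\partial_i$ is
non-negative, and put $u_i=\sum_a\gamma_{ai}b_a$. For $f\in I_{\geq j}$ and
$\deg e<j$ we obtain
\begin{equation}\label{eq:correction}
  c_e(f)\equiv\sum_a\lambda_a(c_e(f))\,b_a=\sum_i u_i\,\bar c_e(\partial_if)
  \pmod{\nn^{m+1}} .
\end{equation}
By Taylor's formula, for $f\in I$,
\[
  f(\xi-u)\equiv\sum_e\Bigl(c_e(f)-\sum_i u_i\,\bar c_e(\partial_if)\Bigr)e(\xi)
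  \pmod{\nn^{m+1}\cA}.
\]
The coefficients lie in $\nn$, so we may replace $e(\xi)$ by $e(\xi-u)$ on the
right. Now~\eqref{eq:correction} shows that $\xi-u$ is $(m+1)$-good.

As $B$ is complete, the resulting tuples converge to some $x-v$. Let $N$ exceed
the degrees of all members of $\cE$. Then $x_i^N\in I_{\geq N}$, so
$\xi_i^N\in\nn^m\cA$ for an $m$-good $\xi$. In the limit, $(x_i-v_i)^N=0$.
\end{proof}

\begin{theorem}\label{thm:elementary}
Under the assumptions of this section, all components of $\HH$ through $[R]$
are elementary. In particular $R$ is not cleavable, and it is not smoothable if
$\deg R>1$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:translate} to the universal family over
$B=\widehat{\OO}_{\HH,[R]}$. Each geometric fiber over $\Spec B$ is supported at
the single point $v$. Completion is faithfully flat, so the image of
$\Spec B\to\HH$ contains the generic points of all components through $[R]$.
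Hence these components are elementary. In degree greater than one the smoothable
component is not elementary.
\end{proof}

\begin{remark}
For a non-homogeneous $I$ the conclusion also holds if the ideal of lowest
degree forms of $I$ has trivial negative tangents. Indeed, that ideal is a
limit of the torus orbit of $I$, so it lies on every component through $[R]$.
\end{remark}

\section{General points of elementary components}\label{sec:general}

Let $\cZ$ be a generically reduced elementary component, parameterizing schemes
of degree $d$. The Hilbert scheme is defined over the prime field, which is
perfect, so $\HH$ is smooth at the generic point of $\cZ$. We may therefore pass
to the algebraic closure and assume $\kk=\overline{\kk}$. Choose a nonempty
smooth affine open subscheme $U=\Spec B$ of $\HH$ contained in $\cZ$. Let
$\Spec\cA\subset\mathbb{A}^n\times U$ be the universal family.

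\begin{lemma}\label{lem:center}
After shrinking $U$, there are $v_1,\ldots,v_n\in B$ such that all $x_i-v_i$
are nilpotent in $\cA$.
\end{lemma}

\begin{proof}[Proof when $d\neq0$ in $\kk$]
Take $v_i=\frac1d\tr_{\cA/B}(x_i)$. Each fiber has one point, so $x_i-v_i$
vanishes at all closed points of $\Spec\cA$.
\end{proof}

This covers characteristic zero. We treat the remaining case after the theorem.

\begin{theorem}\label{thm:general}
The general member of $\cZ$, once translated to the origin, has trivial
negative tangents.
\end{theorem}

\begin{proof}
Let $\cA_{\geq j}\subset\cA$ be the ideal generated by the $f(x-v)$ with
$f\in S_{\geq j}$. It is zero for large $j$. So after shrinking $U$, all the
modules $\cA/\cA_{\geq j}$ are free over the domain $B$.

Let $[R]$ be any closed point of $U$. Translating the coordinates, assume that
$v$ vanishes at $[R]$. As $U$ is open in $\HH$, each $\varphi\in\Hom_S(I,A)$
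comes from a map $B\to\kk[\varepsilon]$. This map sends $v_i$ to some
$\varepsilon\gamma_i$, and for $f\in I$ we have
\[
  f(x-v)=\varepsilon\Bigl(\varphi(f)-\sum_i\gamma_i\,\partial_if\Bigr)
  \quad\text{in }\cA\otimes_B\kk[\varepsilon].
\]
If $f\in I_{\geq j}$, the left side vanishes in
$(\cA/\cA_{\geq j})\otimes_B\kk[\varepsilon]$. This module is free over
$\kk[\varepsilon]$ and reduces to $A/A_{\geq j}$, so
$\varphi(f)-\sum_i\gamma_i\partial_if\in A_{\geq j}$. Thus
$\varphi-\sum_i\gamma_i\partial_i$ is non-negative.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:center} for arbitrary $d$]
Let $W=(\Spec\cA)_{\mathrm{red}}$. The finite map $W\to U$ is a homeomorphism.
Shrinking $U$, assume that $W$ is smooth over $\kk$ and flat over $U$, of degree
$q$. It suffices to prove $q=1$, since then $W\simeq U$ and we take
$v_i=x_i|_W$.

Fix a closed point of $W$. Let $P$ and $\bar P$ be the completed local rings of
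$\Spec\cA$ and $W$ at this point. Let $t_1,\ldots,t_m$ be regular parameters of
$U$ at its image, and let $h_1,\ldots,h_m\in P$ lift regular parameters of
$\bar P$. Put
\[
  C=P[[\tau]]/(t_1-\tau h_1,\ldots,t_m-\tau h_m),\qquad
  \bar C=\bar P[[\tau]]/(t_1-\tau h_1,\ldots,t_m-\tau h_m).
\]
By flatness, $\tau,t_1-\tau h_1,\ldots,t_m-\tau h_m$ is a regular sequence on
$P[[\tau]]$ and on $\bar P[[\tau]]$. Permuting it, we see that $C$ and $\bar C$
are free over $\kk[[\tau]]$, of ranks $d$ and $q$. By Nakayama's lemma the
$x_i$ generate the algebra $C$, so it defines a map $\Spec\kk[[\tau]]\to U$.
Hence the Artinian ring $C[\tau^{-1}]$ is local, and so is its quotient
$\bar C[\tau^{-1}]$. The maximal ideal of the latter is $\pp=(h_1,\ldots,h_m)$,
with residue field $\kk((\tau))$. Modulo $\pp^2$, the relations $t_i=\tau h_i$
read $(M-\tau)h=0$ for a matrix $M$ over $\kk$. Since $M-\tau$ is invertible
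over $\kk((\tau))$, we get $\pp=\pp^2$. Therefore $\pp=0$ and $q=1$.
\end{proof}

\section{A smoothable example}\label{sec:example}

We now prove Theorem~\ref{thm:example}. Let $R=\Spec A$, $A=S/I$, be the scheme
defined there. It is supported at the origin, because $x^2=0$ and
$z_{r,i}^2\in(x)$ in $A$. We call $z_{r,1},z_{r,2},z_{r,3}$ the $r$-th
\emph{block} and write $\sigma_r$ for their sum. The monomial algebra
\[
  Q=A/(x)=\kk[z]/(z_{r,i}z_{r,j}\mid r,i,j)
\]
has a basis $\cM$ made of the $4^5$ monomials with at most one factor from each
block.

The idea is that the two cubic parts of the equations are tangent to two arcs
of smoothable algebras through $Q$. Splitting the double point $x^2=0$ along
the two arcs smooths $R$. On the other hand, the sum of the two directions is
obstructed, and this will rule out the nontrivial negative tangents. We start
with a perturbed form of Hartshorne's distraction~\cite{Har66}. Put
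$\Lambda=\kk[[\tau]]$.

\begin{lemma}\label{lem:distraction}
For arbitrary linear forms $L_{r,i}\in\kk[z]$, the algebra
\[
  C=\Lambda[s][z]\big/\bigl(z_{r,i}z_{r,j}-\delta_{ij}(\tau L_{r,i}+s)z_{r,i}
  \mid r,i,j\bigr)
\]
is free of rank $4^5$ over $\Lambda[s]$, and its generic fiber consists of
$4^5$ distinct rational points.
\end{lemma}

\begin{proof}
Give $s$ degree one. Then $C$ is graded, its pieces are finite over $\Lambda$,
and $C/(\tau,s)=Q$. By Nakayama's lemma and induction on the degree, $\cM$ spans
$C$ over $\Lambda[s]$. So it suffices to find $4^5$ distinct points with
coordinates in $\Lambda[s]$. Given $\mu\in\cM$, set the variables not dividing
$\mu$ to zero, and impose $z_{r,i}-\tau L_{r,i}=s$ for those dividing $\mu$. The
matrix of this linear system is the identity modulo $\tau$. So there is a
solution, in which the variables dividing $\mu$ are congruent to $s$ modulo
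$\tau$. Different $\mu$ give different points.
\end{proof}

\begin{proposition}\label{prop:smoothable}
The scheme $R$ has degree $2048$ and is smoothable.
\end{proposition}

\begin{proof}
Let $\cA$ be the quotient of $\Lambda[x,z]$ by $x(x-\tau)$ and the polynomials
\[
  z_{r,i}z_{r,j}-\delta_{ij}\,x\,z_{r+1,i}\,z_{r,i}-(x-\tau)\,z_{r+2,1}\,\sigma_r .
\]
Then $\cA/(\tau)=A$ and $\cA/(\tau,x)=Q$. The algebra $\cA$ is graded by the
degree in $z$, and its pieces are finite over the local ring
$\Lambda[x]/(x(x-\tau))$. By Nakayama's lemma, the $2048$ monomials in
$\cM\cup x\cM$ span $\cA$ over $\Lambda$.

The generic fiber is the disjoint union of its parts with $x=\tau$ and with
$x=0$. The equations of the first part are those of
Lemma~\ref{lem:distraction} with $s=0$ and $L_{r,i}=z_{r+1,i}$. The equations
of the second are $z_{r,i}z_{r,j}=-\tau z_{r+2,1}\sigma_r$. As $3\neq0$, we may
use the coordinates
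\[
  z'_{r,1}=\sigma_r,\qquad z'_{r,2}=z_{r,1}-z_{r,2},\qquad z'_{r,3}=z_{r,1}-z_{r,3}.
\]
In them we again obtain the equations of Lemma~\ref{lem:distraction} with
$s=0$, now with $L_{r,1}=-9z_{r+2,1}$ and $L_{r,2}=L_{r,3}=0$.

Thus each part has degree $1024$ and is smoothed by varying $s$. Hence $\cA$ is
free of rank $2048$ over $\Lambda$ and has a smoothable generic fiber. Its
special fiber $R$ is then smoothable too.
\end{proof}

\begin{proposition}\label{prop:tnt}
The scheme $R$ has trivial negative tangents.
\end{proposition}

\begin{proof}
The ideal of lowest degree forms of $I$ contains $(x^2,z_{r,i}z_{r,j})$. Both
ideals have colength $2048$, so they are equal. Thus
$I_{\geq j}=S_{\geq j-2}I+I_{\geq j+1}$ for $j\geq2$. Since $S_{\geq j-2}I$
contains all forms of large degree, iteration gives
$I_{\geq j}=S_{\geq j-2}I$. Therefore a homomorphism is non-negative as soon as
it sends the generators of $I$ into $A_{\geq2}$. We fix
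$\varphi\in\Hom_S(I,A)$ and achieve this by subtracting partial derivatives.

Fix a block $r$ and drop it from the notation $z_{r,i}$, $\sigma_r$,
$F_{r,ij}$. Put $y_i=z_{r+1,i}$ and $w=z_{r+2,1}$, and let $a_i=xy_i$ and
$b=xw$. Then
\[
  F_{ij}=z_iz_j-\delta_{ij}a_iz_i-b\sigma,\qquad
  \sum_{l=1}^3F_{lj}=\sigma z_j-a_jz_j-3b\sigma .
\]
For $\{i,j,k\}=\{1,2,3\}$, expanding gives the identity
\[
  z_jF_{ii}-(z_i-a_i)F_{ij}+b\sum_l(F_{lj}-F_{li})
  =-b\bigl(a_iz_k+(a_i+a_j)z_j\bigr)
\]
in $S$. Its right side is a multiple of $x^2$. Applying $\varphi$, we get
\begin{equation}\label{eq:syzygy}
  z_j\varphi(F_{ii})-(z_i-a_i)\varphi(F_{ij})+b\sum_l\varphi(F_{lj}-F_{li})
  =-w\bigl(y_iz_k+(y_i+y_j)z_j\bigr)\varphi(x^2).
\end{equation}
We read this relation in several quotients of $A$.

\emph{Step 1: the generator $x^2$.}
In the monomial algebra $A/(x,z_i,z_j)=Q/(z_i,z_j)$, relation~\eqref{eq:syzygy}
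becomes $wy_iz_k\,\varphi(x^2)=0$. The monomial $wy_iz_k$ involves only the
blocks $r$, $r+1$, $r+2$. Hence $\varphi(x^2)$ has no constant term and no
linear term from block $r+3$. As $r$ is arbitrary,
$\varphi(x^2)\in\kk x+A_{\geq2}$. Since $2\neq0$, after subtracting a multiple
of $\partial/\partial x$ we have $\varphi(x^2)\in A_{\geq2}$.

\emph{Step 2: constants and variables outside the block.}
Modulo $A_{\geq2}$, relation~\eqref{eq:syzygy} shows that $\varphi(F_{ii})$ and
$\varphi(F_{ij})$ have no constant terms. Modulo $A_{\geq3}$, it then reads
$z_j\varphi(F_{ii})\equiv z_i\varphi(F_{ij})$. Let $u$ be a variable outside
block $r$, possibly $x$. Comparing the coefficients of $z_ju$ and of $z_iu$, we
see that $u$ occurs in the linear part of neither $\varphi(F_{ii})$ nor
$\varphi(F_{ij})$. So for all $i,j$, equal or not,
\[
  \varphi(F_{ij})\equiv\sum_l\nu_{ij}^l\,z_l\pmod{A_{\geq2}},\qquad
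  \nu_{ij}^l=\nu_{ji}^l\in\kk .
\]

\emph{Step 3: variables inside the block.}
Let
\[
  E=\kk[x,y_1,y_2,y_3,w]\big/\bigl((x^2)+(y_1,y_2,y_3,w)^2\bigr).
\]
In $E$ the elements $a_1,a_2,a_3,b$ are linearly independent and are killed by
the maximal ideal. On the free module $A'=E\oplus Ez_1\oplus Ez_2\oplus Ez_3$
define a commutative multiplication by $z_iz_j=\delta_{ij}a_iz_i+b\sigma$. It
is associative, since every product of three $z$'s is a multiple of $x^2=0$.

Sending the remaining variables to zero defines a homomorphism $A\to A'$.
Indeed, the equations of block $r$ hold by construction. Each term of an
equation of block $r+1$ or $r+2$ maps into $(y_1,y_2,y_3,w)^2=0$. Each term of
an equation of block $r+3$ or $r+4$ contains a variable of that block.

The image of $\varphi(F_{ij})$ in $A'$ has the form
$c_{ij}+\sum_l\tilde\nu_{ij}^lz_l$, where $c_{ij},\tilde\nu_{ij}^l\in E$ and
$\tilde\nu_{ij}^l$ has constant term $\nu_{ij}^l$. The right side
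of~\eqref{eq:syzygy} vanishes in $A'$. The coefficients of $z_k$ and of $z_j$
on the left side give, for $\{i,j,k\}=\{1,2,3\}$,
\begin{gather}
  a_i\nu_{ij}^k+b\sum_l\bigl(\nu_{ii}^l-\nu_{ij}^l+\nu_{lj}^k-\nu_{li}^k\bigr)=0,
  \label{eq:zk}\\
  c_{ii}+a_j\nu_{ii}^j+a_i\nu_{ij}^j\in\kk b .\label{eq:zj}
\end{gather}
By~\eqref{eq:zk} we have $\nu_{ij}^k=0$. Subtracting from~\eqref{eq:zj} the
same relation with $j$ and $k$ exchanged, we get $\nu_{ii}^j=0$ and
$\nu_{ij}^j=\nu_{ik}^k$. Call this common value $\gamma_i$, and subtract
$\sum_i\gamma_i\,\partial/\partial z_i$ from $\varphi$. Now all the $\nu$'s
vanish except possibly the $\nu_{ii}^i$. For the new $\varphi$,
relation~\eqref{eq:zk} reads $b\,\nu_{ii}^i=0$, so these vanish as well.

Thus $\varphi$ sends all equations of block $r$ into $A_{\geq2}$. The
derivatives just subtracted send $x^2$ and the equations of the other blocks
into $A_{\geq2}$. So we may treat the five blocks in turn, which completes the
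proof.
\end{proof}

\begin{remark}
By Theorem~\ref{thm:elementary}, this $R$ violates~\eqref{eq:star}. The
phenomenon can already be seen on the cone $Z=\{x_1^2=x_2x_3\}$, which appears
in~\cite[Example~5.2]{Jel19} for another purpose. Its \BB{} decomposition is
$Z^+=\{x_2=x_1^2=0\}$. At the point $(0,0,1)$, which is not fixed by the torus,
$Z^+$ and $Z$ have the same tangent space, although $\dim Z^+<\dim Z$.
\end{remark}

\end{document}
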